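# Pseudospectra of Schrödinger operators determine the regularity of the potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a semiclassical Schrödinger operator with a complex potential, smoothness of the potential is known to make the resolvent grow faster than any power of $1/h$, and analyticity to make it grow exponentially. We prove the converse in one dimension. Let the potential be $iW$, where $W$ is bounded and strictly increasing but not assumed continuous. Then the growth is superpolynomial, at least $\exp(ch^{-1/\gamma})$, or exponential if and only if $W$ is respectively smooth, Gevrey of order $\gamma$, or analytic near the relevant point. When a real part is present, the exact condition is a one-sided version of these properties. It follows that a limiting eigenvalue distribution, if there is one, is the Weyl measure precisely when the potential is nowhere analytic from that side. We also give an explicit smooth function whose non-zero multiples, added to any analytic potential, produce the complex Weyl law without randomness.

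**Keywords:** pseudospectra, Schrödinger operators, rough complex potentials, Gevrey classes, $\bar\partial$-problem, Weyl law

**MSC (2020):** 34L20, 34L40, 47A10, 81Q12, 81Q20

## 1 Introduction

The spectrum of a non-normal operator $T$ can move a long way under a small perturbation. The points it can reach are recorded by the pseudospectra
$$\sigma_\varepsilon(T):=\{z\in\mathbb C:\ \|(T-z)^{-1}\|>\varepsilon^{-1}\},$$
where the norm is taken to be infinite on the spectrum; see [22].

For the operator $-h^2d^2/dx^2+V$, the basic result is due to Davies [4]. If $V$ is smooth and $\operatorname{Im}V'(x_0)\ne0$, then the resolvent norm at $z=\xi_0^2+V(x_0)$, $\xi_0>0$, grows faster than any power of $1/h$. Zworski [25] related this to Hörmander's bracket condition, and Dencker, Sjöstrand and Zworski [5] proved exponential growth for analytic $V$. The eigenvalues in the analytic case typically gather on curves [18], and so avoid most of the range of the symbol $\xi^2+V(x)$. Hager [9] discovered that a small random perturbation spreads them over this range according to Weyl's law; see also [20].

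Rough coefficients are less well understood. Trefethen [21] showed that exponential growth needs no smoothness under a winding number condition, but this condition excludes symbols that are even in $\xi$. Henry and Krejčiřík [10], whose work is our starting point, computed the resolvent for the potential $i\operatorname{sgn}x$ and found only linear growth at high energies. Other potentials with a jump are treated in [16, 17].

Krejčiřík and Siegl [15] constructed pseudomodes for large classes of potentials of limited smoothness. They list the role of regularity among the fundamental questions of the subject. They also point out that the apparent difference between smooth and analytic potentials is in general unproved, because pseudomodes bound the resolvent only from below. The two-sided estimates of [1] concern points near the boundary of the range of the symbol.

This paper answers the regularity question in the one-dimensional semiclassical setting. For potentials that are monotone in the sense described below, and possibly discontinuous, we give a *necessary and sufficient* condition for each rate of growth, from superpolynomial through the Gevrey scale to exponential. We then apply the analysis to the eigenvalues of a fixed, non-random potential.

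## 2 Main results

### 2.1 The model

Let $I$ be a bounded open interval or the real line, and let $V:I\to\mathbb C$ be bounded. We consider
$$H_h:=-h^2\frac{d^2}{dx^2}+V,\qquad \mathsf{Dom}(H_h):=W^{2,2}(I)\cap W_0^{1,2}(I),$$
as $h\to0$. Our main hypothesis is
$$V=f(W)+iW,\quad W:I\to\mathbb R\ \text{bounded and strictly increasing},\quad f:\mathbb R\to\mathbb R\ \text{Lipschitz}.\tag{M}$$
The function $W$ may have jumps, a singular part and critical points of any order. Every $C^1$ potential with $\operatorname{Im}V'(x_0)>0$ satisfies (M) on a small interval around $x_0$. The decreasing case is obtained by reflection.

For $1\le\gamma<\infty$, let $G^\gamma$ be the Gevrey class defined by local bounds $|F^{(n)}|\le C^{n+1}n!^\gamma$. Thus $G^1$ consists of the real-analytic functions. We put $G^\infty:=C^\infty$.

A bounded function $F$ is called *$G^\gamma$ from below at $x_0$* if $F=F_1+F_2$ almost everywhere near $x_0$, where $F_2\in G^\gamma$ and $F_1$ is the boundary value of a bounded holomorphic function in a lower half-disc centred at $x_0$. For $\gamma=1$ we also say *analytic from below*.

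### 2.2 The pseudospectrum

Put
$$\varepsilon_h(z):=\|(H_h-z)^{-1}\|^{-1},\qquad k:=1/h.$$
A quantity is called *$\gamma$-small* as $k\to\infty$ if it is $O(\exp(-ck^{1/\gamma}))$ for some $c>0$. For $\gamma=\infty$ this means that it is $O(k^{-M})$ for every $M$.

**Theorem 2.1.** *Assume (M). Let $x_0\in I$, $\xi_0>0$, $z_0:=\xi_0^2+V(x_0)$ and $1\le\gamma\le\infty$. The following are equivalent.*

*(a) $\varepsilon_h(z)$ is $\gamma$-small, uniformly for $z$ in a neighbourhood of $z_0$.*

*(b) $V$ is $G^\gamma$ from below at $x_0$.*

*For $\gamma=1$ they are also equivalent to the following condition at a single point.*

*(c) $\|(H_h-z_0)^{-1}\|\ge e^{c/h}$ for some $c>0$ and all small $h$.*

A real function that is regular from one side is regular (see Section 5.1). This gives the following corollary.

**Corollary 2.2.** *If $V=iW$ with $W$ bounded and strictly increasing, then (a) holds if and only if $W$ is of class $G^\gamma$ near $x_0$. Likewise, (c) holds if and only if $W$ is real-analytic near $x_0$.*

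For imaginary potentials, the regularity hypotheses of [4, 5] are therefore necessary for their conclusions. Since (b) does not involve $\xi_0$, the theorem also shows that the type of instability is constant along horizontal half-lines.

The main content of the theorem is that (a) or (c) implies (b). The closest result we know is due to Ishkin [13], who gave a necessary and sufficient condition on the potential for the spectrum of a Sturm–Liouville operator on a complex curve to localise along one ray. That is a global statement about eigenvalues, whereas ours is local, concerns the resolvent, and covers non-analytic classes. A self-adjoint relative is Trubowitz's characterisation of analytic periodic potentials by the decay of spectral gaps [23]. That one-sided analyticity suppresses reflection is known in optics [12].

### 2.3 The spectrum

Let $I$ be bounded. Counting eigenvalues with algebraic multiplicity, define the measures
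$$\mu_h:=2\pi h\sum_{\lambda\in\sigma(H_h)}\delta_\lambda,\qquad \mu_{\rm Weyl}(B):=\big|\{(x,\xi)\in I\times\mathbb R:\ \xi^2+V(x)\in B\}\big|.$$
Convergence of measures is understood against continuous functions of compact support. The *Weyl law* is the statement $\mu_h\to\mu_{\rm Weyl}$.

**Theorem 2.3.** *Assume (M), with $I$ bounded.*

*(i) If $V$ is analytic from below at some point, then $\mu_h$ does not converge to $\mu_{\rm Weyl}$ along any sequence $h\to0$.*

*(ii) If there is no such point and $\mu_h$ converges as $h\to0$, then the limit is $\mu_{\rm Weyl}$.*

The idea that one-sided analyticity is what obstructs the canonical distribution goes back to Widom [24], for Toeplitz matrices. We do not claim that the limit in (ii) always exists. It does exist for the following potentials, which need not be monotone.

Let $L:[1,\infty)\to[0,\infty)$ be an increasing $C^1$ function with $6\le\lambda L'(\lambda)=o(\log\lambda)$ for large $\lambda$. Set
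$$Q(x):=\sum_{n\ge1}e^{-L(n^3)}\cos(n^3x).$$
Then $Q\in C^2$, and $Q\in C^\infty$ if $\lambda L'(\lambda)\to\infty$.

**Theorem 2.4.** *Let $I$ be bounded, and let $V_*$ be the restriction to $I$ of a function whose Fourier transform satisfies*
$$\int|\hat V_*(\lambda)|\,e^{2L(1+|\lambda|)}\,d\lambda<\infty .$$
*Then the Weyl law holds for $V=V_*+gQ$, for every $g\in\mathbb C\setminus\{0\}$.*

The choice $L(\lambda)=(\log\lambda)^{3/2}$ gives one smooth function $Q$ that works for all analytic and all Gevrey potentials $V_*$ on $\bar I$. Given any $V_*\in C^\infty(\bar I)$, the hypothesis holds for some $L$ with $\lambda L'(\lambda)$ tending to infinity slowly enough. Hence *the potentials obeying the Weyl law are dense in $C^\infty(\bar I)$*. In contrast with [9, 20], the perturbation is explicit, and it does not depend on $h$. We know of no earlier explicit smooth potential with non-constant imaginary part for which the Weyl law was proved.

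### 2.4 The content of the paper

Section 3 shows that $\varepsilon_h(z)$ is, up to a power of $h$, the modulus of a reflection coefficient. In Section 4 we prove that (b) implies (a) by deforming a contour. Section 5 contains the converse. There we continue the reflection coefficient to complex frequencies and recover the Liouville change of variable from a linear $\bar\partial$-equation, a device borrowed from inverse scattering [2]. Theorems 2.3 and 2.4 are proved in Section 6, and Section 7 contains examples.

## 3 The resolvent and the reflection coefficient

### 3.1 A first-order system

The eigenvalue equation reads $y''+k^2a^2y=0$, where $a^2=z-V$. We follow it along a *path*. By this we mean a pair of continuous functions $x(t)$ and $a(t)\ne0$ of locally bounded variation, along which $dy=y'dx$ and $dy'=-k^2a^2y\,dx$. The point $x(t)$ may be complex if $V$ is holomorphic. It may also stand still while $a$ varies, which is how jumps will be crossed.

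For complex $k\neq0$, define
$$ds=a\,dx,\qquad d\beta=\frac{da}{2a},\qquad u+v=y,\qquad u-v=\frac{iy'}{ka},\qquad R=\frac vu .$$
Replacing $k$ by $-k$, or $a$ by $-a$, interchanges $u$ and $v$. Differentiation gives
$$du=-iku\,ds-(u-v)\,d\beta,\qquad dv=ikv\,ds+(u-v)\,d\beta,\tag{3.1}$$
$$dR=2ikR\,ds+(1-R^2)\,d\beta,\qquad d\log(ue^{iks})=-(1-R)\,d\beta.\tag{3.2}$$
By Gronwall's inequality, with integrals taken between $b$ and $t$,
$$|(u,v)(t)|\le|(u,v)(b)|\exp\Big(\int|\operatorname{Im}(k\,ds)|+2\int|d\beta|\Big).\tag{3.3}$$
The Wronskian of two solutions is
$$y_1y_2'-y_1'y_2=2ika\,u_1u_2(R_2-R_1).\tag{3.4}$$
If $R_1$ and $R_2$ are bounded between $b$ and $t$, then subtracting their equations yields
$$|R_1(t)-R_2(t)|\le C\,|e^{2ik(s(t)-s(b))}|,\tag{3.5}$$
where $C$ depends only on those bounds and on $\int|d\beta|$.

**Lemma 3.1.** *Suppose that $v(b)=0\ne u(b)$ and that, for all $t$ between $b$ and $b'$,*
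$$\int_{[b,t]}|e^{2ik(s(t)-s(t'))}|\,|d\beta(t')|\le\eta\le\tfrac14 .$$
*Then for these $t$ we have $u\neq0$ and $|R|\le2\eta$, and $\log(ue^{iks})$ changes by at most $2\int|d\beta|$ on each subinterval.*

*Proof.* As long as $|R|\le1$, Duhamel's formula for (3.2) gives $|R|\le2\eta\le\frac12$. The claims follow by continuity and the second equation in (3.2). ∎

If $\operatorname{Im}(ks)$ does not decrease on the way from $b$ to $b'$, the integral in the lemma is at most $\int|d\beta|$.

### 3.2 The resolvent

Assume (M). For $\inf W<w<\sup W$, put
$$x(w):=\inf\{x\in I:W(x)\ge w\},\qquad \mathcal V(w):=f(w)+iw .$$
The function $x(w)$ is continuous and non-decreasing, and $\int F(w)\,dx(w)=\int_I F(W(x))\,dx$. Let $\mathcal S$ be the open set of all points $z=\xi^2+\mathcal V(w)$ with $\xi>0$.

For $z\in\mathcal S$, write $w_z:=\operatorname{Im}z$ and $x_z:=x(w_z)$. We use the path given by $x(w)$ and the principal root $a(w):=\sqrt{z-\mathcal V(w)}$, with $s(w_z)=0$. Then $a$ is Lipschitz, $\operatorname{Re}a\ge c$, and $\operatorname{Im}a$ has the sign of $w_z-w$. In particular $\operatorname{Im}s\le0$. Constants in this subsection are locally uniform in $z\in\mathcal S$, and $k$ is large and positive.

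**Lemma 3.2.** *There are solutions $y_-$ and $y_+$, vanishing or exponentially decaying at the left and right end of $I$ respectively, such that $u_\pm(w_z)=1$ and*
$$|R_\pm|\le C,\qquad|u_\pm|\asymp|e^{-iks}|\qquad\text{for }\pm(w-w_z)\ge0.\tag{3.6}$$
*The reflection coefficient $r(z,k):=R_+(w_z)-R_-(w_z)$ satisfies*
$$c\,|r|/k\le\varepsilon_h(z)\le C|r|.\tag{3.7}$$

*Proof.* First let $I$ be bounded, and let $y_\pm$ vanish at the respective ends. Since
$$(\operatorname{Im}\bar yy')'=k^2(W-w_z)|y|^2,$$
we have $\operatorname{Im}\bar y_\pm y_\pm'\le0$ for $\pm(x-x_z)\ge0$. On these sets $\operatorname{Re}(2au\bar y)\ge\operatorname{Re}a\,|y|^2$, so $|v|\le C|u|$. Now (3.6) follows from (3.2). If $I=\mathbb R$, take subsequential limits of the normalised solutions vanishing at $\pm n$.

By (3.4), the Wronskian of $y_-$ and $y_+$ is $2ik\xi r$. If $r=0$, then $z$ is an eigenvalue. Otherwise the resolvent has the kernel
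$$\frac{ik}{2\xi r}\,y_-(\min(x,x'))\,y_+(\max(x,x')).$$
By (3.3) and (3.6), its modulus is at most $Ck|r|^{-1}\exp(-k\int_{[x,x']}|\operatorname{Im}a|)$. The Schur test gives the first inequality in (3.7).

For the second, restrict the kernel to $x<x_z<x'$. The resulting operator has rank one and norm
$$\frac{k}{2\xi|r|}\,\|y_-\|_{L^2(x<x_z)}\|y_+\|_{L^2(x>x_z)} .$$
The data $(y_\pm,y_\pm'/k)$ at $x_z$ have size comparable to $1$. Rescaling an adjacent interval of length $c/k$ shows that each of the two norms is at least $ck^{-1/2}$. ∎

**Lemma 3.3.** *If $W$ is discontinuous at $x_z$, then $r(z,k)$ has a non-zero limit as $k\to\infty$.*

*Proof.* Let $w_\pm:=W(x_z\pm0)$. For $w<w_-$ we have $\operatorname{Im}s(w)<\operatorname{Im}s(w_-)$. Duhamel's formula for (3.2) and dominated convergence therefore give $R_-(w_-)\to0$. Likewise $R_+(w_+)\to0$. Thus $iy_\pm'/(ky_\pm)\to a(w_\pm)$ at $x_z$, and
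$$r\to\frac{\xi-a(w_+)}{\xi+a(w_+)}-\frac{\xi-a(w_-)}{\xi+a(w_-)}\ne0.\qquad∎$$

## 4 Pseudospectral estimates

In this section we show that regularity implies instability.

Let $V$ be continuous and of bounded variation on a compact interval $J$, with $|z-V-\xi_0^2|\le\xi_0^2/2$. Suppose that $\operatorname{Im}s$ attains its maximum at a point $x_z\in J$, where $s=0$, and that $\operatorname{Im}s\le-c_0<0$ at both ends of $J$. Let $T$ be the transfer matrix of $(y,y'/k)$ across $J$, and put
$$\Phi_J(z):=\int_J|\operatorname{Im}\sqrt{z-V}|\,dx .$$

**Lemma 4.1.** *Let $0<d\le1$. Let $V_0$ be holomorphic in the rectangle $J-i(0,d)$ and continuous on its closure. Assume that $|z-V_0-\xi_0^2|\le\xi_0^2/2$ there, and that*
$$\int_J\sup_{0<p<d}|V_0'(x-ip)|\,dx\le C_0,\qquad\|V-V_0\|_{L^\infty(J)}\le1/k.$$
*Then the transfer matrix $T_0$ for $V_0$ satisfies*
$$\|T_0\|\le Ce^{k\Phi_J-ckd},\qquad\|T-T_0\|\le Ck\|V-V_0\|_{L^\infty(J)}\,e^{k\Phi_J}.$$
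*The constant $c>0$ depends only on $c_0$ and $\xi_0$.*

*Proof.* Let $a_0$ and $s_0$ correspond to $V_0$, with $s_0(x_z)=0$. On $J$ they differ from $a$ and $s$ by $O(1/k)$. The second bound follows from Duhamel's formula and (3.3). The first also follows from (3.3) when $kd$ is bounded.

Now let $kd$ be large. Put $\delta:=cd$ with $c$ small, so that $\delta\le c_0/2$ and $|s_0-s|\le\delta$ on $J$. Let $p(x)\ge0$ be the least number such that $\operatorname{Im}s_0(x-ip(x))\le-\delta$. Since $\operatorname{Re}a_0\ge\xi_0/2$, we have $p\le4\delta/\xi_0<d$. Moreover, $p$ is Lipschitz with a fixed constant and vanishes at the ends of $J$.

We may therefore compute $T_0$ along the path $x-ip(x)$, on which the variation of $a_0$ is $O(C_0)$. Along this path $\operatorname{Im}s_0$ equals $\min(\operatorname{Im}s_0(x),-\delta)$. The total variation of this function is at most
$$\int_J|\operatorname{Im}a_0|-2\delta\le\Phi_J-2\delta+C/k,$$
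and (3.3) applies. ∎

*Proof that (b) implies (a) in Theorem 2.1.* Write $V=V_1+V_2$ as in the definition. The boundary value $V_1$ has bounded variation near $x_0$. For a smooth cut-off $\chi$, the Fourier transform of the measure $(\chi V_1)'$ decays rapidly at $+\infty$, together with its derivatives. This measure therefore differs by a Schwartz function from a measure with spectrum in $(-\infty,0]$.

By the F. and M. Riesz theorem, near $x_0$ the function $V_1'$ is thus the sum of an element of the Hardy space $H^1$ of the lower half-plane and a bounded holomorphic function. Hence $V_1$ is continuous up to the boundary, and the vertical maximal function of $V_1'$ is integrable near $x_0$; see [7, Ch. II]. As $W$ is monotone, $V$ itself is continuous near $x_0$.

Choose a small interval $J$ around $x_0$, and let $z$ be close to $z_0$. Evaluating the Wronskian of $y_\pm$ at an end of $J$ and using (3.6), we obtain
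$$|r|\le C\|T\|e^{-k\Phi_J}.\tag{4.1}$$
If $\gamma=1$, apply Lemma 4.1 with $V_0=V$ and a fixed $d$.

If $\gamma>1$, we may assume that $V_2$ has compact support. Then $|\hat V_2(\lambda)|\le Ce^{-2\omega(|\lambda|)}$, where $\omega(\lambda)=c_1\lambda^{1/\gamma}$ for finite $\gamma$, and $\omega(\lambda)=M\log(1+\lambda)$ with arbitrarily large $M$ for $\gamma=\infty$. Take
$$V_0(x):=V_1(x)+\frac1{2\pi}\int_{-k}^k\hat V_2(\lambda)e^{i\lambda x}d\lambda,\qquad d:=\omega(k)/k .$$
By concavity, $d|\lambda|\le\omega(|\lambda|)$ for $|\lambda|\le k$. The last integral therefore has a bounded derivative in the rectangle. Also $\|V-V_0\|_{L^\infty(J)}\le Ce^{-\omega(k)}$. Lemma 4.1 and (4.1) give $|r|\le Cke^{-c\omega(k)}$, with $c$ independent of $M$. Now (a) follows from (3.7). ∎

## 5 Regularity of the potential

In this section we assume either (a), or (c) with $\gamma=1$, and prove (b). Since (a) with $\gamma=1$ implies (c), this completes the proof of Theorem 2.1.

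### 5.1 Wave front sets

Let $WF_\gamma$ denote the wave front set relative to $G^\gamma$. We use the following standard fact. For a bounded function $F$ with compact support, these three properties are equivalent:

1. $F$ is $G^\gamma$ from below at $x_0$.
2. $(x_0,1)\notin WF_\gamma(F)$.
3. The FBI transform
$$\int F(x)\,e^{-i\lambda\xi x-\lambda(x-x')^2/2}\,dx\tag{5.1}$$
is $\gamma$-small as $\lambda\to\infty$, uniformly for $(x',\xi)$ near $(x_0,1)$.

The first equivalence follows from [11, Secs. 8.1 and 8.4], by writing $F$ as the jump of its Cauchy integral. For the second, see [19] in the analytic case, [3, 8] in the Gevrey case and [6, Ch. 3] in the smooth case.

Multiplication by a $G^\gamma$ function does not enlarge $WF_\gamma$. Hence the functions that are $G^\gamma$ from below at $x_0$ form an algebra. The wave front set of a real function is symmetric under $\xi\mapsto-\xi$, so Corollary 2.2 follows from Theorem 2.1.

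### 5.2 Complex frequencies

Dividing the operator by $\xi_0^2$, we may assume that $\xi_0=1$. By (3.7) and Lemma 3.3, $W$ is continuous at $x_0$.

Let $a=\sqrt{z_0-\mathcal V(w)}$. Near $w=W(x_0)$, the function $t:=-\arg a$ has derivative
$$\frac{dt}{dw}=\frac12\operatorname{Im}\frac{f'(w)+i}{z_0-\mathcal V(w)}\in[\tfrac14,1].$$
We take $t\in[-\theta,\theta]$ as the parameter of the path, with $\theta$ small, and regard $x$, $a$ and $\mathcal V$ as functions of $t$. Then
$$a(t)=|a(t)|e^{-it}=1+O(\theta),\qquad|\beta'(t)|\le C,\qquad x(t)\ne x_0\ \text{ for }t\ne0 .$$
The curve $\Gamma:=s([-\theta,\theta])$ is the graph of a concave function, and we may assume that its length is at most $1$. For $k=\kappa e^{i\phi}$,
$$d\operatorname{Im}(ks)=\kappa|a|\sin(\phi-t)\,dx(t).\tag{5.2}$$
Let $\mathcal C$ be the sector $|\phi|\le\theta$. For $k\in\mathcal C$, the function $\operatorname{Im}(ks)$ increases up to $t=\phi$ and then decreases. For $k\in-\mathcal C$ it decreases and then increases. In the two remaining sectors, called upper and lower, it is monotone.

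Let $e_b(k)$ be the solution with $(u,v)(b)=(e^{-iks(b)},0)$. It is entire in $k$. Every solution equals $p(b)e_b(k)+q(b)e_b(-k)$, where $p:=ue^{iks}$ and $q:=ve^{-iks}$. By (3.1), $p$ and $q$ are Lipschitz in $t$, with
$$p'=-\beta'(p-qe^{2iks}),\qquad q'=\beta'(pe^{-2iks}-q).$$
Consequently $e_b$ is Lipschitz in $b$, and
$$\partial_be_b(k)=\beta'(b)\big[e_b(k)-e^{-2iks(b)}e_b(-k)\big].\tag{5.3}$$

Let $p_\pm(t,k)$ and $\rho_\pm(t,k)$ be the quantities $p$ and $v/u$ for the solution $e_{\pm\theta}(k)$. For $k\in\mathcal C$ put
$$\rho(k):=\rho_+(\phi,k)-\rho_-(\phi,k).$$
By Lemma 3.1, $\rho_\pm(\phi,k)=O(\theta)$ and $p_\pm(\phi,k)=1+O(\theta)$.

**Lemma 5.1.** *There is $\theta_1\in(0,\theta)$ such that $\rho(k)$ is $\gamma$-small as $|k|\to\infty$, uniformly for $|\arg k|\le\theta_1$.*

*Proof.* Assume (a). For $\tau$ near $0$ and $g$ in a small disc centred at $1$, consider the system with the positive frequency $\kappa$ and the coefficient
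$$a_g(t):=\sqrt{1-g(\mathcal V(t)-\mathcal V(\tau))}.$$
Since $f$ is Lipschitz, $\operatorname{Im}a_g(t)$ has the sign of $\tau-t$. Let $\Delta(g)$ be the difference at $t=\tau$ of the Riccati solutions vanishing at $\theta$ and at $-\theta$. By Lemma 3.1, $\Delta$ is holomorphic and bounded by $1$.

For real $g$ we have $\kappa a_g=k\sqrt{z-\mathcal V}$, with $z=\mathcal V(\tau)+1/g$ and $k=\kappa\sqrt g$. The system (3.1) depends only on the product $ka$. Since $x(\pm\theta)\ne x_0$, estimates (3.5) and (3.6) give
$$\Delta(g)=r(z,k)+O(e^{-c\kappa}).$$
By (3.7), $\Delta$ is $\gamma$-small on the real diameter of the disc, provided that the disc and $\tau$ are small enough. By the two-constants theorem it is $\gamma$-small on the disc of half the radius, uniformly in $\tau$. For small $\tau$ that disc contains $g=a(\tau)^{-2}$. At this point $\Delta(g)=\rho(\kappa/a(\tau))$, and $\arg(\kappa/a(\tau))=\tau$. This proves the claim.

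Now assume (c), and normalise $s(0)=0$. Let $E(k)$ be the Wronskian of $e_{-\theta}(k)$ and $e_\theta(k)$, divided by $k$. It is entire and of exponential type. By (3.4),
$$|E(k)|\asymp|\rho(k)|\,e^{2\operatorname{Im}(ks(\phi))}\ge|\rho(k)|\qquad\text{on }\mathcal C.$$
For $k>0$ we have $\rho(k)=r(z_0,k)+O(e^{-ck})$, so $E$ decays exponentially on the positive axis. By the Phragmén–Lindelöf theorem, it does so uniformly in a small sector around this axis. ∎

### 5.3 A $\bar\partial$-problem

Put $\omega(\kappa):=c_1\kappa^{1/\gamma}$ with $c_1$ small if $\gamma<\infty$. If $\gamma=\infty$, put $\omega(\kappa):=M\log(1+\kappa)$ with arbitrary $M\ge8$. By Lemma 5.1,
$$|\rho(k)|\le e^{-\omega(\kappa)}\qquad\text{for large }\kappa\text{ and }|\phi|\le\theta_1.$$
For large $N$, set
$$d:=\delta\,\omega(N)/N .$$
Here $\delta=1/16$ if $\gamma>1$, while for $\gamma=1$ we take a sufficiently small $\delta\le1/16$. In all cases $d$ is as small as we wish, and $Nd\ge2$.

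Fix a compact neighbourhood $J_1$ of $x_0$ inside the interval $(x(-\theta_1/2),x(\theta_1/2))$. Let $x_1=x(t_1)\in J_1$, and choose the additive constant in $s$ so that $s(t_1)=0$. Then $|s(t)|\le d$ implies $|t|\le\theta_1/2$. Let $\Omega$ be the part of the disc $|\zeta|<d$ that lies below $\Gamma$.

The next proposition says that the inverse of the Liouville map $x\mapsto s$ almost extends holomorphically to $\Omega$. Its constants, and those in its proof, do not depend on $\theta$, $N$, $t_1$ or $t$.

**Proposition 5.2.** *There is a function $X$, holomorphic in $\Omega$ and continuous on $\bar\Omega$, such that*
$$|X(\zeta)-x_1-\zeta|\le C\theta^{1/2}d\quad\text{on }\bar\Omega,\qquad|X(s(t))-x(t)|\le Ce^{-\omega(N)/2}\quad\text{if }|s(t)|\le d.$$

*Proof.* Fix $t$ with $|s(t)|\le d$. We construct a solution $Y(k)$ for every complex $k$. It will satisfy a $\bar\partial$-equation in $k$ whose coefficients are almost independent of $t$. In Steps 1 and 2 we assume $\kappa\ge1/d$.

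*Step 1. The family of solutions.* Let $\nu=\nu(\phi)$ be the continuous $\pi$-periodic function that equals $\phi$ on $[-\theta,\theta]$ and is affine on $[\theta,\pi-\theta]$. Then $\|\nu'\|_{L^2(0,2\pi)}\le C\theta^{1/2}$.

Let $\chi_0(x):=\min(\max(x,0),1)$ and $\psi_N:=\chi_0(\kappa/N-1)$. On $\mathcal C$ define
$$\chi:=(1-\psi_N)\,\chi_0(\kappa(\phi-t_1))+\psi_N\,\chi_0(\kappa(\phi-t)).$$
This function has a bounded gradient. With $Y_\pm(k):=e_{\pm\theta}(k)/p_\pm(\nu,k)$, put
$$Y:=\begin{cases}\chi Y_-+(1-\chi)Y_+&\text{on }\mathcal C,\\ Y_-&\text{on the upper sector},\\ Y_+&\text{on the lower sector},\\ e_\nu(k)&\text{on }-\mathcal C.\end{cases}$$
The definitions agree on the common rays, so $Y$ is locally Lipschitz in $k$. It does not depend on $t$ for $\kappa\le N$.

If $R(k)$ denotes the ratio $v/u$ of $Y(k)$ at $\nu$, then
$$Y(k)=e_\nu(k)+R(k)e^{-2iks(\nu)}e_\nu(-k).\tag{5.4}$$
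In the same way,
$$Y_+-Y_-=\rho(k)\,e^{-2iks(\nu)}\,Y(-k)\qquad\text{on }\mathcal C.\tag{5.5}$$

Let $\mathcal T\subset\mathcal C$ consist of the points with $|\phi-t|\le1/\kappa$, together with those for which $\kappa\le2N$ and $\phi$ is within $1/\kappa$ of the segment between $t_1$ and $t$. On $\mathcal C\setminus\mathcal T$, the function $\chi$ is the indicator of $\{\phi>t\}$. On $\mathcal T$ we have $|\phi|\le\theta_1$, and (5.2) gives
$$|\operatorname{Im}k(s(t)-s(\nu))|\le1+d\min(\kappa,2N)\le1+\omega(\kappa)/8.$$
The last step uses that $\omega$ is increasing and $\omega(\kappa)/\kappa$ is non-increasing. Therefore
$$|\rho(k)\,e^{2ik(s(t)-s(\nu))}|\le Ce^{-3\omega(\kappa)/4}\qquad\text{on }\mathcal T.\tag{5.6}$$

We claim that $Y(k)$ satisfies
$$(u,v)(t)=e^{-iks(t)}\big((1,0)+O(\theta)\big).\tag{5.7}$$
Outside $\mathcal T$ this follows from (5.2) and Lemma 3.1. On $\mathcal T$, the same lemma gives (5.7) for $Y_-$ if $\phi\ge t$, and for $Y_+$ if $\phi\le t$. By (5.5), (5.6) and the case $-k\in-\mathcal C$ already treated, passing from that solution to $Y$ adds a relative error $O(e^{-3\omega(\kappa)/4})$. This is $O(\theta)$ for small $d$.

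*Step 2. The equation.* Put $\ell:=\beta'(\nu)\,\bar\partial\nu$, where $\bar\partial=\partial/\partial\bar k$. Then $|\ell|\le C|\nu'(\phi)|/\kappa$. The functions $e_{\pm\theta}(k)$ and $p_\pm(t,k)$ are holomorphic in $k$, so (3.2) gives
$$\bar\partial Y_\pm=\ell\,(1-\rho_\pm(\nu,k))\,Y_\pm .$$
Combining this with (5.3)–(5.5), we find, almost everywhere,
$$\bar\partial Y(k)=A(k)Y(k)+B(k)Y(-k),\tag{5.8}$$
with the following scalar coefficients.

| Region | $A$ | $Be^{2iks(\nu)}$ |
|---|---|---|
| upper and lower sectors | $\ell\,(1-R(k))$ | $0$ |
| $\mathcal C$ | $\ell\,(1-R(k))$ | $-\rho\,\bar\partial\chi-\ell\,\chi(1-\chi)\rho^2$ |
| $-\mathcal C$ | $\ell\,(1+R(-k))$ | $-\ell$ |

Let $A^0$ and $B^0$ be the coefficients obtained for $t=t_1$, except that we set $B^0:=0$ on $\mathcal C\cap\{\kappa>N\}$. We claim that
$$|A^0|+|B^0e^{2ik\zeta}|\le C\,\frac{\theta+|\nu'(\phi)|}{\kappa}\qquad\text{for all }\zeta\in\bar\Omega.\tag{5.9}$$
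The bound on $A^0$ holds because $R=O(\theta)$. On $-\mathcal C$ we have $k=-\kappa e^{i\nu}$, and
$$|e^{2ik(\zeta-s(\nu))}|=\exp\big(2\kappa\operatorname{Im}[e^{i\nu}(\zeta-s(\nu))]\big)\le1,$$
because $\Omega$ lies below the line supporting $\Gamma$ at $s(\nu)$. On $\mathcal C$, the coefficient $B^0$ is supported where $\kappa\le N$ and $|\phi-t_1|\le1/\kappa$. There
$$|B^0e^{2ik\zeta}|\le C|\rho|e^{2\kappa d}\le Ce^{-3\omega(\kappa)/4}\le\theta/\kappa .$$
This proves (5.9).

The coefficients $A,B$ agree with $A^0,B^0$ for $\kappa\le N$. For $\kappa>N$, the difference $A-A^0$ is $O(|\rho(\pm k)|)$ and is supported where $|\arg(\pm k)|\le\theta_1$. The difference $B-B^0$ equals $B$ on $\mathcal T$ and vanishes elsewhere. By (5.6),
$$|A-A^0|+|(B-B^0)e^{2iks(t)}|\le Ce^{-3\omega(\kappa)/4}\,\mathbf 1_{\{\kappa>N\}}\le\frac{e^{-\omega(N)/2}}{\kappa}.\tag{5.10}$$

*Step 3. Small frequencies.* Replace $Y$ by $\psi Y+(1-\psi)e_{t_1}(k)$, where $\psi:=\chi_0(d\kappa-1)$. The new family is defined on $\mathbb C$, and it is holomorphic for $\kappa<1/d$.

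On the annulus $1/d\le\kappa\le2/d$ nothing depends on $t$, so we may use (5.7) at $t_1$. At that point the new $Y(k)$ and $Y(-k)$ have $(u,v)$-coordinates $(1,0)+O(\theta)$ and $(0,1)+O(\theta)$, both taken at frequency $k$. They therefore form a basis of solutions. By (5.8) and (5.9) with $\zeta=0$, the coordinates of the new $\bar\partial Y$ are $O((\theta+|\nu'|)/\kappa)$.

Hence (5.8) holds on the annulus with new coefficients of this size, which we also take as $A^0$ and $B^0$. Since $|k\zeta|\le2$ there, (5.9) persists. We set all coefficients to zero for $\kappa<1/d$. Then (5.8)–(5.10) hold on the whole plane.

*Step 4. The integral equation.* Let $m(k)$ be the value of $Y(k)$ at $x(t)$, multiplied by $e^{iks(t)}$. By (5.7), $m$ is bounded. It satisfies
$$\bar\partial m(k)=A\,m(k)+Be^{2iks(t)}\,m(-k).$$
Since $e_{t_1}(k)=1-ika(t_1)(x-x_1)+O(k^2)$, we also have
$$m(0)=1,\qquad\partial_km(0)=i\big[s(t)-a(t_1)(x(t)-x_1)\big].\tag{5.11}$$

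We work in the space of functions with norm $\|n\|:=\sup_k|n(k)|(1+d|k|)^{-1/2}$. Suppose that $A_1$ and $B_1$ vanish for $\kappa<1/d$ and that $|A_1|+|B_1|\le\alpha(\phi)/\kappa$. Define
$$(Kn)(k):=\frac1\pi\int_{\mathbb C}\frac{k}{k'(k-k')}\big[A_1(k')n(k')+B_1(k')n(-k')\big]\,d^2k'.$$
In polar coordinates,
$$|Kn(k)|\le C\|n\|\,(d|k|)^{1/2}\int_0^{2\pi}\alpha(\phi')\int_0^\infty\frac{\tau^{-1/2}\,d\tau}{|e^{i(\phi-\phi')}-\tau|}\,d\phi'.$$
The inner integral has only a logarithmic singularity at $\phi'=\phi$. Hence $\|K\|\le C\|\alpha\|_{L^2}$.

Let $K_\zeta$ be this operator for the pair $(A^0,B^0e^{2ik\zeta})$, and let $\tilde K$ be the one for $(A,Be^{2iks(t)})$. By (5.9) and (5.10),
$$\|K_\zeta\|\le C\theta^{1/2}\le\tfrac14\quad(\zeta\in\bar\Omega),\qquad\|\tilde K-K_{s(t)}\|\le Ce^{-\omega(N)/2}.$$
The function $m-1-\tilde Km$ is entire, is $O(|k|^{1/2})$ at infinity and vanishes at $0$. It is therefore zero, so $m=(1-\tilde K)^{-1}1$.

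Put $m_\zeta:=(1-K_\zeta)^{-1}1$, which does not depend on $t$. Then
$$\|m_\zeta-1\|\le C\theta^{1/2},\qquad\|m-m_{s(t)}\|\le Ce^{-\omega(N)/2}.$$
These functions are holomorphic for $|k|<1/d$. Define
$$X(\zeta):=x_1+\frac{\zeta+i\,\partial_km_\zeta(0)}{a(t_1)}.$$
Each term in the Neumann series for $\partial_km_\zeta(0)$ is a multiple integral whose integrand is entire in $\zeta$ and is dominated uniformly on $\bar\Omega$, by (5.9). Thus $X$ is holomorphic in $\Omega$ and continuous on $\bar\Omega$. Both asserted estimates follow from (5.11) and Cauchy's inequality in the disc $|k|<1/d$. ∎

### 5.4 End of the proof of Theorem 2.1

Let $J:=[x(-\theta),x(\theta)]$, and regard $a=\sqrt{z_0-V}$ as a function on $J$. Put
$$\mathcal G(x):=\exp\Big(-iN(x-x_1)-\frac{N}{2d}(x-x_1)^2\Big).$$
We estimate $\int_Ja\,\mathcal G\,dx=\int_\Gamma\mathcal G(x)\,ds$.

On the part of $\Gamma$ where $|s|\ge d$, we have $|\mathcal G|\le e^{-Nd/4}$. On the remaining arc, Proposition 5.2 allows us to replace $\mathcal G(x)$ by $\mathcal G(X(s))$, with an error $O(Ne^{-\omega(N)/2})$. By Cauchy's theorem, this arc can then be replaced by the circular part of $\partial\Omega$.

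On the circular part, $X=x_1+de^{-i\tau}+O(\theta^{1/2}d)$ with $0\le\tau\le\pi$, and
$$\log|\mathcal G(x_1+de^{-i\tau})|=-Nd\,\big(\tfrac12+\sin\tau-\sin^2\tau\big)\le-Nd/2 .$$
For small $\theta$ it follows that $|\mathcal G(X)|\le e^{-Nd/4}$ there. We conclude that, uniformly in $x_1\in J_1$,
$$\Big|\int_Ja(x)\,e^{-iNx-N(x-x_1)^2/(2d)}\,dx\Big|\le CNe^{-\delta\omega(N)/4}.\tag{5.12}$$

Take $N=\lambda\xi$ with $\xi$ near $1$. The Gaussian in (5.12) has variance $d/N$. Convolving in $x_1$ with a Gaussian of variance $1/\lambda-d/N$ produces the transform (5.1) of $a\mathbf 1_J$, up to a normalising factor that is polynomially bounded in $\lambda$. For $x'$ near $x_0$, the points $x_1\notin J_1$ contribute $O(e^{-c\lambda})$. Hence (5.1) is $\gamma$-small. For $\gamma=\infty$ we use here that $J$, $J_1$ and $\delta$ do not depend on $M$.

Thus $a$ is $G^\gamma$ from below at $x_0$, and so is $V=z_0-a^2$. ∎

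## 6 Eigenvalue distribution

Let $I=(x_L,x_R)$ be bounded, and let $V$ satisfy (M) or belong to $C^2(\bar I)$. Put $D(z,k):=y(x_R)$, where $y$ is the solution with $y(x_L)=0$ and $y'(x_L)=k$. The zeros of $D(\cdot,k)$ are the eigenvalues of $H_h$, with their algebraic multiplicities. The subharmonic functions
$$U_k:=k^{-1}\log|D(\cdot,k)|,\qquad\Phi:=\Phi_I$$
satisfy $\Delta U_k=\mu_h$ and $\Delta\Phi=\mu_{\rm Weyl}$. The second identity holds because $\Delta|\operatorname{Im}\sqrt z|$ is the measure $\tau^{-1/2}d\tau$ on the positive axis.

We use the following compactness theorem [11, Thm. 4.1.9]. Suppose that a sequence of subharmonic functions $U_j$ on a domain is locally uniformly bounded above and does not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $U$. Along this subsequence, $\limsup U_j=U$ almost everywhere, and
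$$\limsup U_j(z_j)\le U(z)\qquad\text{whenever }z_j\to z.\tag{6.1}$$

By Gronwall's inequality, the functions $U_k$ are locally uniformly bounded above. By (3.3), $\limsup U_k\le\Phi$ off the curve traced by $V$ (with its jumps filled in), which is a null set.

When $|\operatorname{Im}z|$ is large, $\int|d\beta|$ is small and we can choose $\operatorname{Im}a>0$. Lemma 3.1, applied from the left with $k$ and from the right with $-k$, then gives a basis of solutions whose $(u,v)$-coordinates are close to $e^{-iks}(1,0)$ and $e^{iks}(0,1)$. Hence $|D|\asymp e^{k\Phi}$ for such $z$ and large $k$.

It follows that every subsequential limit $U$ of $U_k$ satisfies
$$U\le\Phi\ \text{ on }\mathbb C,\qquad U=\Phi\ \text{ for large }|\operatorname{Im}z|.\tag{6.2}$$
In particular, $U$ is determined by $\Delta U$, and $\Delta U=\mu_{\rm Weyl}$ if and only if $U=\Phi$.

### 6.1 Proof of Theorem 2.3

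Evaluating the Wronskian of $y_\pm$ at $x_R$ and using (3.6), we get
$$|D(z,k)|\asymp|r(z,k)|\,e^{k\Phi(z)},\qquad z\in\mathcal S.\tag{6.3}$$
In case (i), Theorem 2.1 and (3.7) show that $r$ is exponentially small on an open set. Every limit $U$ is strictly below $\Phi$ there, so $\Delta U\ne\mu_{\rm Weyl}$.

In case (ii), all subsequential limits have the same Laplacian. Thus $U_k$ converges to a single function $U$. The complement of $\bar{\mathcal S}$ is connected and $\Phi$ is harmonic on it. By (6.2) and the maximum principle, $U=\Phi$ there.

Suppose that $U(z_0)<\Phi(z_0)$ for some $z_0\in\mathcal S$. By (6.1) and (6.3), $r(z_0,k)$ is exponentially small. By Lemma 3.3, $W$ is continuous at $x_0:=x_{z_0}$, so $z_0=\xi_0^2+V(x_0)$ with $\xi_0>0$. By (3.7), condition (c) of Theorem 2.1 holds. Hence $V$ is analytic from below at $x_0$, contrary to the hypothesis. Since $\partial\mathcal S$ is a null set, $U=\Phi$. ∎

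### 6.2 Proof of Theorem 2.4

Here $V\in C^2(\bar I)$. Call $z_0$ *regular* if $z_0\notin V(\bar I)$ and $\operatorname{Im}z_0$ is neither a critical value of $\operatorname{Im}V$ nor its value at an end of $I$. By Sard's theorem, almost every point is regular. It suffices to show that $U_k\to\Phi$ in measure on a small disc around each regular $z_0$.

For $z$ in such a disc, the points where $z-V$ is real and positive form a finite set $x_1(z)<\dots<x_n(z)$, with $n$ constant. At each of them $\operatorname{Im}V'\neq0$. Fix small disjoint intervals $J_j$ around the points $x_j(z_0)$, and shrink the disc accordingly.

If $\operatorname{Im}V'(x_j)>0$, use the principal root $a$ on $J_j$, and consider the two solutions with $v=0$ at the right and at the left end of $J_j$. Let $r_j(z,k)$ be the difference of their ratios $v/u$ at $x_j$. If $\operatorname{Im}V'(x_j)<0$, define $r_j$ in the same way after the reflection $x\mapsto-x$, which preserves the hypotheses of the theorem.

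**Lemma 6.1.** *For large $k$, $\ |D|\,e^{-k\Phi}\ge c\prod_{j=1}^n|r_j|-Ce^{-ck}$.*

*Proof.* Put $x_0:=x_L$ and $x_{n+1}:=x_R$. On $I_j:=[x_j,x_{j+1}]$ choose the continuous root $a$ with $\operatorname{Im}a\ge0$. Then $\operatorname{Im}(s(x)-s(x'))\ge c(x-x')^2$ for $x'\le x$ in $I_j$. So Lemma 3.1 applies with $\eta=O(k^{-1/2})$, from the left with $k$ and from the right with $-k$.

Let $\alpha_{j+1}^-$ be the ratio $v/u$ at $x_{j+1}$ for the solution with $v(x_j)=0$. Let $\alpha_j^+$ be the ratio $u/v$ at $x_j$ for the solution with $u(x_{j+1})=0$. Both are $O(k^{-1/2})$. The transfer matrix of $(u,v)$ across $I_j$ has a bounded determinant, and its upper left entry $\tau_j$ satisfies $|\tau_j|\asymp e^{k\Phi_{I_j}}$. The matrix therefore equals
$$\tau_j\Big[\begin{pmatrix}1\\ \alpha^-_{j+1}\end{pmatrix}(1,\,-\alpha_j^+)+O(e^{-ck})\Big].$$
At each interior point $x_j$ the two roots have opposite signs, so $u$ and $v$ are interchanged. The initial vector is a multiple of $(1,-1)$ of size comparable to $1$, and $y=u+v$. Multiplying the matrices, we obtain
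$$|D|\,e^{-k\Phi}\asymp\Big|(1+\alpha_0^+)(1+\alpha_{n+1}^-)\prod_{j=1}^n(\alpha_j^--\alpha_j^+)+O(e^{-ck})\Big|.$$
Finally, $|\alpha_j^--\alpha_j^+|=|r_j|+O(e^{-ck})$ by (3.5). ∎

**Lemma 6.2.** *Let $\xi:=\sqrt{z-V(x_j(z))}$. If $k$ is large and $2k\xi=m^3$ for an integer $m$, then $|r_j(z,k)|\ge e^{-L(m^3)}$.*

*Proof.* We may assume that $\operatorname{Im}V'(x_j)>0$. Fix a small $\delta>0$ and put $\Lambda:=\delta k<m^3$. Split $V=V_0+P$, where $V_0$ contains the frequencies $|\lambda|\le\Lambda$ of $V_*$ and of $gQ$.

The assumptions on $L$ give $L(m^3)-L(\Lambda)=o(\log k)$, and $e^{-L(\lambda)}\le(\Lambda/\lambda)^6e^{-L(\Lambda)}$ for $\lambda\ge\Lambda$. Hence the total variation of the Fourier transform of $P$ is $O(\eta)$, where
$$\eta:=\Lambda^{1/3}e^{-L(\Lambda)}=k^{1/3+o(1)}e^{-L(m^3)}=O(k^{-5}).\tag{6.4}$$

Put $d:=L(\Lambda)/(2\Lambda)$. Since $L(\lambda)/\lambda$ is eventually decreasing, $d\lambda\le L(\lambda)/2+C$ for $1\le\lambda\le\Lambda$. Therefore $V_0'$ is bounded for $|\operatorname{Im}x|\le d$, uniformly in $k$, and Lemma 4.1 applies on $J_j$.

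Let $y$ be the continuous function on $J_j$ that solves the equation on each side of $x_j$, has $v=0$ at both ends, and satisfies $y(x_j)=1$. Define $y_0$ in the same way for $V_0$, with the same point $x_j$. Normalise $s(x_j)=s_0(x_j)=0$. Since $s_0-s=O(\eta)$, Lemma 3.1 shows that both $y$ and $y_0$ are of the form
$$e^{-iks}\big(1+O(k^{-1/2}+|x-x_j|)\big).\tag{6.5}$$

Let $[y']$ denote the jump of $y'$ at $x_j$. By (3.4), $|[y']|\asymp k|r_j|$. As in (4.1), Lemma 4.1 gives
$$|[y_0']|\le Cke^{-ckd}=Cke^{-cL(\Lambda)/(2\delta)}\le Ck\eta,$$
provided that $\delta$ is small. We integrate the identity $(y'y_0-yy_0')'=k^2Pyy_0$ on both sides of $x_j$. The terms at the ends of $J_j$ are exponentially small, so
$$-k^{-1}[y']=k\int_{J_j}Pyy_0\,dx+O(\eta).$$

Put
$$b:=-\frac{iV'(x_j)}{2\xi},\qquad\mathcal G(x):=e^{-2ik\xi(x-x_j)-kb(x-x_j)^2}.$$
Then $\operatorname{Re}b>0$. By Taylor's formula,
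$$e^{-2iks}=\mathcal G+O\big(k|x-x_j|^3e^{-ck(x-x_j)^2}\big).$$
Together with (6.5), this yields $\int_{J_j}|yy_0-\mathcal G|\,dx=O(1/k)$. Consequently
$$-k^{-1}[y']=k\int_{\mathbb R}P\,\mathcal G\,dx+O(\eta).\tag{6.6}$$

For each frequency $\lambda$,
$$k\int_{\mathbb R}e^{i\lambda x}\mathcal G\,dx=e^{i\lambda x_j}\Big(\frac{\pi k}{b}\Big)^{1/2}\exp\Big(-\frac{(\lambda-2k\xi)^2}{4kb}\Big).$$
The frequency $m^3$ of $gQ$ contributes to (6.6) a term of modulus at least $ck^{1/2}e^{-L(m^3)}$. The other frequencies of $Q$ lie at distance at least $ck^{2/3}$ from $2k\xi$, so together they contribute $O(\eta)$. The contribution of $V_*$ is $O(k^{1/2}e^{-2L(\Lambda)})=O(\eta)$. By (6.4), the first term dominates. ∎

We can now complete the proof of Theorem 2.4. Normalise the two solutions defining $r_j$ by $(u,v)=(1,0)$ at their respective ends of $J_j$. Let $E_j(z,k)$ be their Wronskian divided by $k$. It is holomorphic in $z$, and
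$$|E_j|\asymp|r_j|\,e^{k\Phi_{J_j}}.$$
Hence $k^{-1}\log|E_j|$ is subharmonic and at most $\Phi_{J_j}+C/k$.

Every $z$ in the disc is the limit of points $z_k$, on the same horizontal line, at which $2k\xi$ is a cube. By Lemma 6.2, $k^{-1}\log|r_j(z_k,k)|\to0$. The compactness theorem and (6.1) now show that $k^{-1}\log|E_j|\to\Phi_{J_j}$ in $L^1_{\rm loc}$.

Thus $k^{-1}\log|r_j|\to0$ in measure for every $j$. By Lemma 6.1 and the upper bound from (3.3), $U_k\to\Phi$ in measure on the disc. ∎

## 7 Examples

### 7.1 Step-like potentials

Take $I=\mathbb R$, $V=iW$ and $z>0$. The following three profiles have the same overall shape as the potential of [10], but three different rates of instability.

- For $W=\arctan x$, the resolvent norm at $z$ grows exponentially.
- For $W=\arctan x+\operatorname{sgn}(x)e^{-1/|x|}$, which is $G^2$ but not analytic at $0$, the norm is at least $e^{c/\sqrt h}$, while $\liminf_{h\to0}h\log\|(H_h-z)^{-1}\|=0$.
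- For $W=\arctan x+\operatorname{sgn}x$, the norm is $O(1/h)$, by (3.7) and Lemma 3.3.

It is observed in [10] that a discontinuity is not the cause of non-trivial pseudospectra. Theorem 2.1 shows that, in the semiclassical regime, singularities are exactly what limits the instability.

### 7.2 One-sided regularity

On $I=(-1,1)$, the potentials
$$V_\pm(x):=ix+\tfrac12(x\pm i0)^{3/2}$$
satisfy (M). Both are $C^1$ but not $C^2$. For $V_-$, the resolvent grows exponentially near every $z>0$. For $V_+$, it does not even grow superpolynomially, uniformly on any neighbourhood of such a point. Thus the condition in Theorem 2.1 cannot be replaced by ordinary two-sided regularity.

### 7.3 Classical models and higher dimensions

Let $L(\lambda)=(\log\lambda)^{3/2}$. By Theorem 2.4, the smooth potentials $ix+gQ$, $ix^2+gQ$ and $ix^3+gQ$ obey the Weyl law on every bounded interval, however small $g\ne0$ is.

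The same holds on a box in $\mathbb R^n$, with the normalisation $(2\pi h)^n$, for $-h^2\Delta+\sum_jV_j(x_j)$ with each $V_j$ as in Theorem 2.4. Indeed, the counting measure and the Weyl measure are then convolutions of their one-dimensional counterparts. These are supported in a fixed horizontal half-strip, so convolution preserves their convergence.
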